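\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{lemma}{Lemma}[subsection]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{note}[lemma]{Note}
\numberwithin{equation}{section}
\newcommand{\FF}{{\mathbb F}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\1}{{\bf 1}}
\newcommand{\Ec}{{\mathcal E}}
\newcommand{\Hc}{{\mathcal H}}
\newcommand{\Oc}{{\mathcal O}}
\newcommand{\Rc}{{\mathcal R}}
\newcommand{\sS}{{\sf S}}
\newcommand{\sD}{{\sf D}}
\newcommand{\sE}{{\sf E}}
\newcommand{\sT}{{\sf T}}
\newcommand{\sK}{{\sf K}}
\newcommand{\sU}{{\sf U}}
\newcommand{\Orth}{{\rm O}}
\newcommand{\Sp}{{\rm Sp}}
\newcommand{\SU}{{\rm SU}}
\newcommand{\tr}{\mathop{\rm tr}\nolimits}
\newcommand{\Tr}{\mathop{\rm Tr}\nolimits}
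\newcommand{\Hom}{\mathop{\rm Hom}\nolimits}
\newcommand{\bu}[2]{#1^{\bullet #2}}

\begin{document}
\title{3-transposition Groups beyond Symplectic Type\\ and\\ Vertex Operator Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Matsuo classified the 3-transposition groups that are $(1/2,1/2)$-realizable by a unitary vertex operator algebra. We classify the indecomposable groups that are $(\gamma,\delta)$-realizable for some central charge $\gamma$ and some weight $\delta>1/7$, and we determine exactly which of them are $(4/5,2/5)$-realizable. The list contains the unitary group ${\rm U}_7(2)$, which we realize on a VOA of rank $21$. We also show that every group of symplectic type is realizable with $\gamma=1$.
\end{abstract}

\section*{Introduction}

A 3-transposition group $(G,D)$ is a finite group $G$ generated by a normal set $D$ of involutions whose pairwise products have order at most $3$. Its Fischer space has point set $D$, and the lines are the triples of elements of $D$ lying in a subgroup ${\rm S}_3$. The collinearity graph is called the diagram, and we write $s$ for its least eigenvalue. The group is of symplectic type if the Fischer space contains no affine plane of order $3$.

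Miyamoto \cite{Mi} discovered that such groups act on vertex operator algebras (VOAs) through involutions attached to Virasoro vectors. Matsuo \cite{Ma} called a group $(\gamma,\delta)$-realizable if it arises from Virasoro vectors of central charge $\gamma$, each having only the eigenvalues $0$ and $\delta$ on its orthogonal complement in the Griess algebra. For VOAs with a positive-definite invariant form he proved the necessary condition $s\ge -4/\delta$. His main theorem says that the $(1/2,1/2)$-realizable groups are those of symplectic type with $s\ge-8$.

Jiang, Lam and Yamauchi \cite{JLY} have since removed the positivity assumption from that theorem and classified the VOAs as well. Much less is known for other parameters. Lam and Yamauchi \cite{LY} constructed examples for $(4/5,2/5)$, among them ${}^+\Omega_8^-(3)$, and the corresponding classification is stated as open in \cite[Sect.~5.2]{Ya}. Chen and Lam \cite{CL} realized Weyl groups for $(1/2,1/16)$, and Feng \cite{Fe} studied symmetric groups in the discrete series. On the side of groups, Hall and Shpectorov \cite{HS} computed $s$ throughout the classification of Cuypers and Hall \cite{CH}.

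\vskip2ex

The purpose of this paper is to extend Matsuo's classification, keeping his positivity assumption, to all $\gamma$ and the range $\delta>1/7$. Our main result (Theorem \ref{main}) gives the following for an indecomposable centerfree group $G$.

\begin{itemize}
\item $G$ is $(\gamma,\delta)$-realizable for some $\gamma$ and some $\delta>1/7$ if and only if $-16\le s\le-2$ or $G=3^h{:}2$ with $h\le3$. Each of these groups is $(4/5,2/5)$-realizable or $(1,1/4)$-realizable.
\item For $\delta=2/5$ we find the exact list. It is the same whether $\gamma=4/5$ or $\gamma$ is left free.
\item For $\delta=1/2$, leaving $\gamma$ free adds no group to Matsuo's list, except possibly $3^2{:}2$. For $\delta=1/4$ we find the exact list, except that $3^3{:}2$ is undecided.
\item A group of symplectic type is $(1,2^{-j})$-realizable if and only if $s\ge-2^{j+2}$.
\end{itemize}

Our VOAs are generated by the given Virasoro vectors, but we do not require these vectors to span the Griess algebra; see Remark \ref{convention}.

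For the necessity we sum the Virasoro vectors along the fibres of a homomorphism onto ${\rm S}_3$. This produces gaps in the possible values of $\delta$, independently of $\gamma$. For the sufficiency we use three constructions, based on squares of currents, on Eisenstein lattices, and on the projective plane of order $4$. The last one gives a VOA of rank $21$ with an $861$-dimensional Griess algebra and an action of ${\rm U}_7(2)$, which we have not found in the literature.

\section{Idempotents and Involutions}

We fix the notion of realizability and show that, for two pairs of parameters, it can be checked inside the Griess algebra.

\subsection{$(\gamma,\delta)$-realizable groups}

Call a VOA $V=\bigoplus_{n\ge0}V_n$ {\it admissible}\/ if $V_0=\CC\1$, $V_1=0$, and $V$ has a real form on which the invariant bilinear form is positive-definite. The Griess algebra $B=V_2$ has the product $a\cdot b=a_{(1)}b$ and the form $(a|b)\1=a_{(3)}b$. An {\it idempotent}\/ is a nonzero real vector $e\in B$ with $e\cdot e=2e$. Its modes $L^e_n$ give a Virasoro algebra of central charge $2(e|e)$. Let $B^e(h)$ be the $h$-eigenspace of $L_0^e$ on $e^\perp\subset B$.

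We use the following facts from \cite[Sect.~1.4, 2.1]{Ma}.
\begin{description}
\item{(F1)} $L^e_0$ is self-adjoint on $B$, with eigenvalues in $[0,2]$. In particular, orthogonal idempotents have product zero.
\item{(F2)} $L^e_{-1}B^e(0)=0$. Hence the modes of $B^e(0)$ commute with all $L^e_n$.
\item{(F3)} A nonzero real subspace of $B$ generates an admissible VOA.
\end{description}

Fix $\gamma>0$ and $0<\delta<2$, and put
\[
\kappa=4/\delta .
\]
An {\it axis}\/ is an idempotent $e$ of central charge $\gamma$ with $B=\CC e\oplus B^e(0)\oplus B^e(\delta)$. Let $\sigma_e$ be the map which is $-1$ on $B^e(\delta)$ and $1$ on the other two summands.

Let $(G,D)$ be indecomposable and centerfree, so that its Fischer space $X$ is connected and has at least three points. Write $x\sim y$ for collinear points and $x\circ y$ for the third point of their line. We call $G$, or $X$, {\it $(\gamma,\delta)$-realizable}\/ if some admissible VOA $V$ is generated by distinct axes $e_x$ $(x\in X)$ such that
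\begin{equation}\label{product}
e_x\cdot e_y=\begin{cases}
\frac{\delta}{2}(e_x+e_y-e_{x\circ y})& \text{if } x\sim y,\\
0&\text{if } x\not\sim y,\ x\ne y,
\end{cases}
\end{equation}
and each $\sigma_{e_x}$ extends to an automorphism of $V$. These automorphisms then generate $G$. By (F3), realizability passes to connected subspaces with at least three points.

Invariance of the form gives $(e_x|e_y)=\gamma/2\kappa$ and $0$ in the two cases of (\ref{product}). So the Gram matrix is $\frac{\gamma}{2\kappa}(\kappa I+A_X)$, where $A_X$ is the adjacency matrix of the diagram. Let $\nu=|X|$ and let $k$ be the valency. As in \cite[Sect.~3.2]{Ma}, we have
\begin{equation}\label{bound}
s\ge-\kappa,\qquad {\rm rank}\,V=\frac{\gamma\kappa\nu}{\kappa+k}.
\end{equation}

\begin{remark}\label{convention}
The $e_x$ need not be all the axes of $V$. The list in \cite{Ma} is to be read in the same way, for instance for $2^8{:}\Orth_8^+(2)$. We also omit the requirement in \cite[(III)]{Ma} that the $e_x$ span $B$. Our nonexistence results hold a fortiori with this requirement, while our existence results are asserted in the sense just defined. For fixed $(\gamma,\delta)$, decomposable groups are handled by tensor products.
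\end{remark}

\subsection{Extension of the involutions}

In this subsection $(\gamma,\delta)=(4/5,2/5)$ or $(1,1/4)$. The next lemma is a variant of Miyamoto's construction (cf.\ \cite{Mi}, \cite{LY}), proved by the usual null vector argument.

\begin{lemma}\label{extend}
Let $e$ be an idempotent of central charge $\gamma$ in an admissible VOA $V$. Suppose that $V$ is generated by $\CC e+B^e(0)+B^e(\delta)$. Then $V$ has an automorphism $\sigma_e$ which is $1$ on $\CC e+B^e(0)$ and $-1$ on $B^e(\delta)$.
\end{lemma}

\begin{proof}
Write $L_n=L_n^e$. By positivity, $V$ is an orthogonal sum of unitary modules $L(\gamma,h)$. Let $V[h]$ denote the isotypic components. A vector $u\in B^e(\delta)$ satisfies the null vector relation of $L(\gamma,\delta)$,
\[
L_{-1}^2u=\tfrac{4\delta+2}{3}L_{-2}u .
\]
Take highest weight vectors $v,v'$ of weights $h,h'$. Put $\varphi(w)=\langle v'|Y(w,1)v\rangle$ and $a=h'-h-\delta$. The commutator and normal ordering formulas give
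\[
\varphi(L_{-1}^2u)=a(a-1)\varphi(u),\qquad \varphi(L_{-2}u)=(h-a)\varphi(u).
\]
They also express every matrix coefficient of $Y(u,1)$ between the Virasoro modules generated by $v$ and $v'$ as a multiple of $\varphi(u)$. Hence the modes of $u$ can connect $V[h]$ to $V[h']$ only if $a(a-1)=\frac{4\delta+2}{3}(h-a)$.

For $\gamma=1$ this means $h'=(\sqrt h\pm\frac12)^2$, and we put $h_n=n^2/4$ for $n\ge0$. For $\gamma=4/5$ we put $(h_0,h_1,h_2,h_3)=(0,\frac25,\frac75,3)$. The solutions $h'$ for these four values of $h$ are
\[
\{\tfrac15,\tfrac25\},\quad\{0,\tfrac75\},\quad\{\tfrac25,3\},\quad\{\tfrac75,\tfrac{26}5\},
\]
and $\frac15,\frac{26}5$ are not unitary weights \cite{FQS}.

In both cases the modes of $u$ send $V[h_n]$ into $V[h_{n-1}]+V[h_{n+1}]$, where undefined terms are zero. The modes of $\CC e+B^e(0)$ preserve $V[h_n]$ by (F2). Thus $V=\bigoplus V[h_n]$. The map acting as $(-1)^n$ on $V[h_n]$ fixes $\1$ and conjugates the generating fields by the required signs, so it is an automorphism.
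\end{proof}

\begin{prop}\label{axes}
The axes of an admissible VOA form a finite Fischer space satisfying {\rm(\ref{product})}. Each connected subspace with at least three points is $(\gamma,\delta)$-realizable.
\end{prop}

\begin{proof}
Apply Lemma \ref{extend} to the VOA generated by $B$. It shows that each $\sigma_e$ is an automorphism of this VOA, and hence of $B$. Since $\delta\ne1$, the result of \cite[Sect.~2.2]{Ma} on pairs applies: distinct axes $e,f$ either are orthogonal, or satisfy $(e|f)=\gamma\delta/8$, $\sigma_ef=\sigma_fe$ and $e\cdot f=\frac\delta2(e+f-\sigma_ef)$. So the axes form a discrete, hence finite, subset of a sphere, and the $\sigma_e$ are 3-transpositions. The last assertion follows from (F3).
\end{proof}

\section{Restrictions on the Fischer Space}

We recall the groups allowed by (\ref{bound}) when $\kappa<28$, and then give a second obstruction.

\subsection{Groups with $s>-28$}

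If the diagram is complete, then $X$ is said to be of Moufang type. In this case $s=-1$ and $G'$ is a $3$-group, so that $\nu=3^h$ and $G$ maps onto ${\rm S}_3$ (see \cite{CH}). For $h\le3$ the space is the affine space $\FF_3^h$ \cite{HaM}, and we write $G=3^h{:}2$.

We use the following names for Fischer spaces.
\begin{itemize}
\item $\sS_n$ belongs to the symmetric group, and $\sD_n,\sE_n$ to the Weyl groups.
\item $\sT_n,\sK_5,\sK_6$ belong to the complex reflection groups $G(3,3,n),G_{33},G_{34}$. They have $3\binom n2$, $45$ and $126$ points.
\item $\sU_n$ consists of the isotropic points of the unitary space $\FF_4^n$. Thus $\sU_3=\sT_3=\FF_3^2$ and $\sU_4=\sK_5$, while $\sU_5,\sU_6,\sU_7$ have $165$, $693$ and $2709$ points.
\item $\Orth^\pm_{2n}(2)$, $\Sp_{2n}(2)$ and $\Orth_n^\pm(3)$ denote the usual classes of transvections and reflections. The group of the last one is written ${}^+\Omega_n^\pm(3)$ in \cite{HS}.
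\end{itemize}
As in \cite{HS}, $\bu phY$ denotes an extension of $Y$ with fibres of size $p^h$. The fibres have no edges if $p=2,4$ and are complete if $p=3$. Points in different fibres are collinear exactly when their images are. For example, $\sD_n=\bu21\sS_n$ and $\sT_n=\bu31\sS_n$. Put
\[
\Rc=\{\sD_n,\ \sT_n\ (n\ge4),\ \sE_6,\ \sE_7,\ \sE_8,\ \sK_5,\ \sK_6\}.
\]

\begin{theorem}[{Cuypers--Hall \cite{CH}; Hall--Shpectorov \cite[Sect.~5--7]{HS}}]\label{list}
The connected Fischer spaces with $s>-28$ which are not of Moufang type are those of Table \ref{groups}. Each symbol there denotes a single space, that of the standard split extension.
\end{theorem}

The exotic extensions in \cite{CH} have $s\le-28$, so the spaces in the table are determined by their diagrams.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|c||l|}
\hline
$s$&$X$\\ \hline\hline
$-2$&$\sS_n$ $(n\ge4)$\\ \hline
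$-4$&$R\in\Rc$;\quad $\bu41\sU_3$, $\sU_5$\\ \hline
$-8$&$\bu21\sD_n$ $(n\ge4)$, $\bu21\sE_n$ $(n=6,7,8)$;\quad $\Orth_8^-(2)$, $\Sp_8(2)$, $\Orth_{10}^+(2)$\\ \hline
$-10$&$\bu31R$ $(R\in\Rc)$;\quad $\Orth_6^+(3)$, $\Orth_7^+(3)$, $\Orth_7^-(3)$, $\Orth_8^-(3)$\\ \hline
$-16$&$\bu41R$ $(R\in\Rc)$;\quad $\bu42\sU_3$, $\bu41\sU_5$, $\sU_6$, $\sU_7$;\\
&$\bu21\Orth_8^-(2)$, $\bu21\Sp_8(2)$, $\bu21\Orth_{10}^+(2)$, $\Orth_{10}^-(2)$, $\Sp_{10}(2)$, $\Orth_{12}^+(2)$\\ \hline
\end{tabular}
\caption{Fischer spaces with $-28<s\le-2$}\label{groups}
\end{table}

A split extension of $Y$ contains $Y$. We also need the following inclusions, which come from subspaces of the natural modules:
\begin{equation}\label{incl}
\begin{gathered}
\sT_4\subset\sK_5\subset\sK_6,\qquad \sK_5,\ \bu41\sU_3\subset\sU_5,\qquad
\bu42\sU_3,\ \bu41\sU_5,\ \sU_6\subset\sU_7,\\
\bu21\sE_6\subset\Orth_8^-(2),\qquad \Orth_{2n}^-(2)\subset\Sp_{2n}(2)\subset\Orth^+_{2n+2}(2),\\
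\bu31\sD_4\subset\Orth_6^+(3)\subset\Orth_7^\pm(3)\subset\Orth_8^-(3),\qquad \bu31\sK_6\subset\Orth_8^-(3).
\end{gathered}
\end{equation}
Here the extensions arise from the subspaces perpendicular to a singular point or line.

\subsection{Subspaces that map onto a line}

\begin{lemma}\label{gap}
Let $X$ be $(\gamma,\delta)$-realizable, and let $Y$ be a subspace whose group maps onto ${\rm S}_3$, with $Y$ going to the transpositions. Suppose that the three fibres $Y_1,Y_2,Y_3$ have $\mu$ points each and that their diagrams have valency $k_0$. Then
\[
\kappa=\mu-k_0\quad\text{or}\quad\kappa\ge2\mu-k_0 .
\]
\end{lemma}

\begin{proof}
Put $u_i=\sum_{x\in Y_i}e_x$. Each $x\in Y_1$ is collinear with all of $Y_2\cup Y_3$, and $y\mapsto x\circ y$ interchanges $Y_2$ and $Y_3$. Hence (\ref{product}) gives
\[
u_1\cdot u_1=2(1+k_0/\kappa)u_1,\qquad u_1\cdot(u_2-u_3)=\delta\mu(u_2-u_3).
\]
So $\kappa u_1/(\kappa+k_0)$ is an idempotent which multiplies $u_2-u_3$ by $4\mu/(\kappa+k_0)$. The squared norm of $u_2-u_3$ is $\gamma\mu(\kappa+k_0-\mu)/\kappa$. Either this vanishes, or the eigenvalue is at most $2$ by (F1).
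\end{proof}

The maps $\sS_4\to\sS_3$ and $\sU_3\to\sS_3$ give Table \ref{gaps}.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|c||c|c|c|c|c|c|}
\hline
$Y$&$\sT_4$&$\bu41\sU_3$&$\bu21\sD_4$&$\bu31\sD_4$&$\bu31\sT_4$&Moufang, $\nu=3^h$\\ \hline\hline
$\mu$&6&12&8&12&18&$3^{h-1}$\\ \hline
$k_0$&2&8&0&2&8&$3^{h-1}-1$\\ \hline
$\kappa=$&4&4&8&10&10&1\\ \hline
or $\kappa\ge$&10&16&16&22&28&$3^{h-1}+1$\\ \hline
\end{tabular}
\caption{Values of $\kappa$ allowed by Lemma \ref{gap}}\label{gaps}
\end{table}

\section{Construction of Realizations}

The VOAs below lie in level one affine VOAs or in lattice VOAs, with their standard positive-definite real forms \cite{DL}.

\subsection{Groups of symplectic type}

\begin{prop}\label{symplectic}
Let $X$ be of symplectic type, and let $\kappa\ge4$ be an even integer divisible by $s$. Then $X$ is $(1,4/\kappa)$-realizable.
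\end{prop}

\begin{proof}
By Hall's theorem (see \cite[Sect.~4.1]{Ma}), $X=\bu2hX^*$, where $X^*$ is one of $\sS_n$, $\Orth^\pm_{2n}(2)$, $\Sp_{2n}(2)$. The points are the pairs $(\chi,x)$ of a character $\chi$ of $\FF_2^h$ and a point $x\in X^*$. Three points form a line if they lie over a line and their characters have product $1$. By (\ref{incl}) and $\bu21\sS_3=\sS_4\subset\sS_5$, we may enlarge $X$ so that $X^*=\sS_n$ $(n\ge5)$ or $\Orth^+_{2n}(2)$ $(n\ge4)$. This does not change $s$, except that $s=-1$ becomes $-2$. Now $s=-2^{h+1}$ or $-2^{h+n-2}$, respectively.

We claim that there are real skew-symmetric matrices $J_x$ $(x\in X)$ with
\begin{equation}\label{J}
[J_x,J_y]=\begin{cases}\pm2J_{x\circ y}&x\sim y,\\0&\text{otherwise,}\end{cases}
\qquad
\tr J_xJ_y=\begin{cases}-4\kappa&x=y,\\0&\text{otherwise.}\end{cases}
\end{equation}
For $\sS_n$ start from the matrices $2(E_{ij}-E_{ji})$. For $\Orth^+_{2n}(2)$ start from the elements of order $4$, taken up to sign, of $2_+^{1+2n}\subset\Orth(2^n)$. These satisfy (\ref{J}) for $X^*$, with $2$ and $2^{n-2}$ in place of $\kappa$. Then $J_{(\chi,x)}=J_x\otimes{\rm diag}(\chi)\otimes I_{\kappa/|s|}$ satisfies (\ref{J}) for $X$.

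Let $W$ be generated by the currents $J_x$ in the level one VOA of the orthogonal Lie algebra, where $J_{(1)}J'=\frac12\tr(JJ')\1$. Let $\Gamma$ be the group generated by the matrices $\exp(\pi J_x/2)$ and by the translations of $\FF_2^h$ in the second tensor factor. It acts on $W$ by conjugation. The element $\exp(\pi J_x/2)$ negates $J_y$ if $y\sim x$ and fixes it otherwise. Distinct points of $X^*$ have distinct nonempty neighbourhoods, and the translations separate the points of a fibre. So $\Gamma$ acts on the $J_x$ by distinct nontrivial sign characters. Therefore $W^\Gamma$ is admissible, and its Griess algebra is spanned by
\[
e_x=-\frac1{4\kappa}J_x(-1)^2\1\qquad(x\in X).
\]

Each $e_x$ is the conformal vector of a Heisenberg algebra of rank one. If $x\ne y$ are not collinear, then $e_x\cdot e_y=0$. A line $\{x,y,z\}$ spans a copy of $\mathfrak{sl}_2$ of level $\kappa$, with coroot $H=\sqrt{-1}J_x$ and root vectors $E,F$. The vector $e_y-e_z$ is a combination of $E(-1)^2\1$ and $F(-1)^2\1$, which are Heisenberg highest weight vectors of charge $\pm4$. Hence
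\[
e_x\cdot(e_y-e_z)=\tfrac{16}{4\kappa}(e_y-e_z)=\delta(e_y-e_z).
\]
Also $e_x+e_y+e_z$ is $1+2/\kappa$ times the Sugawara vector, so $e_x\cdot(e_y+e_z)=\delta e_x$. This proves (\ref{product}) and shows that the $e_x$ are axes. Finally, conjugation by $\exp(\pi J_x/4)$ sends $J_y$ to $\pm J_{x\circ y}$ for $y\sim x$ and fixes the other $J_y$. It induces $\sigma_{e_x}$ on the VOA generated by the axes.
\end{proof}

\begin{note}
The Lie algebras spanned by the $J_x$ are those attached to cotriangular spaces \cite{Cu}. Squares of currents in bases of this kind were used by Halpern and Obers \cite{HO} to solve the Virasoro master equation.
\end{note}

\subsection{Groups related to Eisenstein lattices}

Let $L$ be a positive-definite even lattice, and let $\hat L$ be its central extension by ${\rm U}(1)$ with commutator $(-1)^{(\alpha,\beta)}$. We view the elements of $\hat L$ as unit vectors of $V_L$. If $a,b\in\hat L$ lie over vectors $\alpha,\beta$ of norm $4$, then
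\begin{equation}\label{lat}
a_{(1)}b=\begin{cases}ab&(\alpha,\beta)=-2,\\0&(\alpha,\beta)\ge-1,\end{cases}
\qquad a_{(1)}a^{-1}+(a^{-1})_{(1)}a=\alpha(-1)^2\1,
\end{equation}
and $a+a^{-1}$ is real.

Let $M\subset L$ be $\sqrt2$ times an irreducible root lattice of rank $\rho$ and Coxeter number $h$. A {\it splitting}\/ over $M$ is a homomorphic section $\phi:M\to\hat L$. Splittings exist because the inner products in $M$ are even. By \cite{DLMN}, the vector
\begin{equation}\label{dlmn}
\frac1{h+2}\Bigl(2\omega_M+\sum_{\alpha\in M,\ (\alpha,\alpha)=4}\phi(\alpha)\Bigr)
\end{equation}
is a Virasoro vector of central charge $2\rho/(h+2)$. Here $\omega_M$ is the conformal vector of $V_M$.

\vskip2ex

Let $\Ec=\ZZ[\zeta]$, where $\zeta$ is a primitive cube root of unity. For each $R\in\Rc\cup\{\sT_3\}$ there is an integral Hermitian $\Ec$-lattice $\Lambda$ of minimal norm $2$ whose roots (vectors of norm $2$), taken up to units, form $R$. For $\sD_n$ and $\sE_n$, tensor the root lattice with $\Ec$. For $\sT_n$, take $\{x\in\Ec^n\mid\sum x_i\in\sqrt{-3}\,\Ec\}$. For $\sK_6$ and $\sK_5$, take the Coxeter--Todd lattice \cite{CS} and the orthogonal complement of a root in it. The inner product of two nonproportional roots is zero or a unit.

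Let $\Oc$ be either $\Ec$ or the Hurwitz order $\Hc\supset\Ec$, and put $(\gamma,\delta)=(4/5,2/5)$ or $(1,1/4)$ accordingly. Consider the even lattice
\[
L=\Lambda\otimes_\Ec\Oc,\qquad (x\otimes a,y\otimes b)=2\,{\rm Re}\bigl(\langle x,y\rangle a\bar b\bigr).
\]
For a root $r$, the sublattice $L_r=r\otimes\Oc$ is $\sqrt2A_2$ or $\sqrt2D_4$.

\begin{lemma}\label{short}
The nonzero vectors of $L$ of norm at most $4$ are the $r\otimes a$, where $r$ is a root and $a\in\Oc^\times$.
\end{lemma}

\begin{proof}
The claim is clear for pure tensors, so let $\Oc=\Hc$. This is a Hermitian $\Ec$-lattice with basis $1,{\bf i}$ and Gram determinant $2/3$. A vector which is not a pure tensor has the form $v=x\otimes1+y\otimes{\bf i}$ with $x,y$ independent. Every complex number is within $1/\sqrt3$ of $\Ec$, so a reduced basis of $\Ec x+\Ec y$ shows that its Gram determinant is at least $\frac23\cdot2^2$. Positive $2\times2$ matrices satisfy $\tr G_1G_2\ge2\sqrt{\det G_1\det G_2}$. Hence $(v,v)/2\ge8/3>2$.
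\end{proof}

Let $\hat\zeta$ be a lift of order $3$ of the scalar $\zeta$ to $\hat L$. The map $1-\zeta$ is surjective on the tori $\Hom(L,{\rm U}(1))$ and $\Hom(L_r,{\rm U}(1))$. This has two consequences. First, the lifts commuting with $\hat\zeta$ form an extension of the centralizer of $\zeta$ in $\Orth(L)$ by the $3$-group $\Hom(L/(1-\zeta)L,{\rm U}(1))$. Second, there are $3$ or $9$ splittings over $L_r$ invariant under $\hat\zeta$, according as $\Oc=\Ec$ or $\Hc$.

If $\Oc=\Ec$, put $\Gamma=\langle\hat\zeta\rangle$. If $\Oc=\Hc$, use Sylow's theorem to lift the right multiplications by $Q_8$ to a group $\Gamma\simeq Q_8$ commuting with $\hat\zeta$. This $2$-group fixes one of the nine splittings. In both cases, then, the $\Gamma$-invariant splittings over $L_r$ form a torsor under the characters of the coinvariants, which are $\Ec/\sqrt{-3}\,\Ec=\FF_3$ or $\Hc/\Hc(1+{\bf i})=\FF_4$.

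The VOA $V_L^\Gamma$ is admissible by Lemma \ref{short}. For each $\Gamma$-invariant splitting $\phi$ over $L_r$, formula (\ref{dlmn}) gives an idempotent of central charge $\gamma$ in it:
\[
e_\phi=\tfrac\delta2(2\omega_r+x_\phi),\qquad \omega_r=\omega_{L_r},\quad x_\phi=\sum_{a\in\Oc^\times}\phi(r\otimes a).
\]

\begin{prop}\label{lattice}
For $R\in\Rc\cup\{\sT_3\}$, the space $\bu31R$ is $(4/5,2/5)$-realizable and the space $\bu41R$ is $(1,1/4)$-realizable. Here $\bu31\sT_3=\FF_3^3$.
\end{prop}

\begin{proof}
We first compute $e_\phi\cdot e_{\phi'}$ for splittings over $L_r$ and $L_{r'}$. It is zero if $\langle r,r'\rangle=0$.

Suppose that $r,r'$ are neither orthogonal nor proportional. Rescale so that $\langle r,r'\rangle=-1$, and define
\[
\phi''((r+r')\otimes a)=(-1)^{|a|^2}\phi(r\otimes a)\,\phi'(r'\otimes a).
\]
The sign compensates for the commutator $(-1)^{2{\rm Re}(a\bar b)}$, so $\phi''$ is an invariant splitting over $L_{r+r'}$. We have
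\[
\omega_r\cdot\omega_{r'}=\tfrac12(\omega_r+\omega_{r'}-\omega_{r+r'}),\qquad
\omega_r\cdot x_{\phi'}=\tfrac12x_{\phi'},\qquad x_\phi\cdot x_{\phi'}=-x_{\phi''},
\]
the last by (\ref{lat}). Hence $e_\phi\cdot e_{\phi'}=\frac\delta2(e_\phi+e_{\phi'}-e_{\phi''})$.

Now let $r=r'$ and $\phi\ne\phi'$. If $\Oc=\Hc$, then the character $\phi'/\phi$ sums to $8-16$ over the $24$ units. So $(e_\phi|e_{\phi'})=\frac1{64}(8-8)=0$, and the product vanishes. If $\Oc=\Ec$, then the three idempotents over $L_r$ are $\frac15(2\omega_r+\zeta^jy+\zeta^{-j}\bar y)$, where $y,\bar y$ are the two orbit sums in $x_\phi$. The relations $y\cdot y=2\bar y$, $\bar y\cdot\bar y=2y$ and $y\cdot\bar y=6\omega_r$ show that they multiply as the points of a line.

It follows that the span $B'$ of all the $e_\phi$ is a subalgebra, and that it lies in $\CC e+B^e(0)+B^e(\delta)$ for each $e=e_\phi$. By independence of characters, $B'$ contains every $\omega_r$ and every $\Gamma$-orbit sum over the minimal vectors of $L_r$.

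By Lemma \ref{short}, a real vector of $B$ orthogonal to $B'$ is therefore quadratic in the Heisenberg generators. Identify it with a symmetric operator $\Phi$ on $\RR\otimes L$ commuting with $\Gamma$, so that $\omega_r$ corresponds to the projection $\Pi$ onto $\RR\otimes L_r$. The operator $\Pi\Phi\Pi$ has trace zero, and $\Gamma$ is irreducible on $\RR\otimes L_r$. Hence $\Pi\Phi\Pi=0$. Thus $x_\phi\cdot\Phi=0$ and
\[
e_\phi\cdot\Phi=\delta(\Pi\Phi+\Phi\Pi).
\]
On such operators $\Phi\mapsto\Pi\Phi+\Phi\Pi$ is a projection. So the $e_\phi$ are axes.

They form a Fischer space with the diagram of $\bu31R$ or $\bu41R$. Proposition \ref{axes} and Theorem \ref{list} complete the proof.
\end{proof}

\begin{prop}[Lam--Yamauchi \cite{LY}]\label{O8}
The space $\Orth_8^-(3)$ is $(4/5,2/5)$-realizable.
\end{prop}

\begin{proof}
We give a short argument, which also shows that the axes are real. Take $R=\sK_6$ and $\Oc=\Ec$. Then $\dim B=36+756/3=288$. By \cite{HS}, the eigenvalue $-10$ has multiplicity $90$ for $\bu31\sK_6$ and $819$ for $\Orth_8^-(3)$. Consider the abstract real algebras defined by (\ref{product}) on these two spaces, modulo the radicals of their semidefinite forms. Their dimensions are $378-90=288$ and $1107-819=288$. The first embeds in the real form of $B$, and by (\ref{incl}) also in the second. So all three algebras coincide, and Proposition \ref{axes} applies.
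\end{proof}

\begin{note}
For $\Oc=\Ec$ the vectors $e_\phi$ are those studied in \cite{LY}. The computation for nonproportional roots follows that of \cite{CL} for tensor products with $E_8$.
\end{note}

\subsection{The group ${\rm U}_7(2)$}

Here $(\gamma,\delta)=(1,1/4)$. Let $\Omega$ be the set of $21$ points of the projective plane over $\FF_4$, with a representative vector chosen for each point. Let $P\subset\FF_4^\Omega$ be the space of linear forms, and let $P'\supset P$ be the space of conjugates of quadratic forms. Write $\Tr$ for the trace $\FF_4\to\FF_2$.

Let $C\subset\FF_2^\Omega$ consist of the functions $x\mapsto H(x,x)$, where $H$ is a Hermitian form. Forms of rank $1,2,3$ give words of weight $16,8,12$, so $C$ is doubly even. The words of weight $16$ are the complements of lines, and they span $C$. The words of weight $8$, called {\it octads}, are the symmetric differences $\ell+m$ of two lines. For $u,v\in P$ and $w\in P'$ we have
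\begin{equation}\label{code}
u\bar u,\ \Tr(u\bar v)\in C\subset C^\perp,\qquad \Tr(u\bar w)\in C^\perp .
\end{equation}
The last relation holds because $u\bar w$ is a cubic form, and a polynomial of degree at most $3$ sums to zero over $\FF_4^2$.

Take orthogonal vectors $\alpha_i$ $(i\in\Omega)$ of norm $2$, and form the even lattice
\[
N=\Bigl\{\tfrac12\sum n_i\alpha_i\Bigm| n\in\ZZ^\Omega,\ n\bmod2\in C\Bigr\}.
\]
The group $\SU(2)^\Omega$ acts on $V_N$, preserving the real form. Its central elements indexed by $C^\perp$ act trivially. We have $(V_N)_1=\mathfrak{sl}_2^\Omega$ and
\[
(V_N)_2=(V_{A_1}^{\otimes\Omega})_2\oplus\bigoplus_{O\text{ octad}}(\CC^2)^{\otimes O}.
\]
For distinct octads $O,O'$, the product of the corresponding summands is zero unless $|O\cap O'|=4$. In that case, by equivariance and (\ref{lat}), it is the contraction along $O\cap O'$ by the alternating form of $\CC^2$, up to a scalar of modulus one.

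Identify $Q_8/\{\pm1\}$ with $\FF_4$, where $Q_8\subset\SU(2)$ is the standard quaternion group. Squares and commutators in $Q_8$ are then $(-1)^{a\bar a}$ and $(-1)^{\Tr(a\bar b)}$. Let $\tilde P\subset\tilde P'$ be the groups of automorphisms of $V_N$ induced by the preimages of $P\subset P'$ in $Q_8^\Omega$. By (\ref{code}), $\tilde P$ is elementary abelian and central in $\tilde P'$.

Let $\varpi\in\SU(2)$ be an element of order $3$ normalizing $Q_8$, acting diagonally on $V_N$. It acts on $P$ as a nontrivial scalar and centralizes the kernel of $\tilde P\to P$. Hence $\Gamma=[\tilde P,\varpi]$ maps isomorphically onto $P$. We set
\[
V=V_N^\Gamma .
\]

The projection of $P$ to any two coordinates is surjective. So $V$ is admissible, and the invariants in $(V_{A_1}^{\otimes\Omega})_2$ are spanned by the conformal vectors $e_i$ of the $21$ factors. No nonzero linear form vanishes on an octad $O$, so the nonidentity elements of $\Gamma$ have trace zero on $(\CC^2)^{\otimes O}$. The space $B_O$ of invariants thus has dimension $2^8/2^6=4$, and
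\[
B=\bigoplus_i\CC e_i\oplus\bigoplus_OB_O,\qquad\dim B=21+210\cdot4=861 .
\]
The vector $e_i$ acts on $B_O$ by $1/4$ if $i\in O$, and by $0$ otherwise. Hence it is an axis.

\begin{lemma}\label{octads}
Each $B_O$ is an irreducible $\tilde P'$-module. For a fixed line $\ell$, the subalgebra generated by the spaces $B_{\ell+m}$ $(m\ne\ell)$ contains every $B_O$.
\end{lemma}

\begin{proof}
The endomorphisms of $(\CC^2)^{\otimes O}$ are spanned by $Q_8^O$. An element of $Q_8^O$ compresses to zero on $B_O$ unless it commutes with $\Gamma$, that is, unless its image in $\FF_4^O$ is orthogonal to $P|_O$. This orthogonal space has dimension $5$ and contains $P'|_O$. Up to scalars, only one nonzero quadratic form vanishes on $O$, namely the product of the equations of its two lines. So $P'|_O$ also has dimension $5$, and $\tilde P'$ spans ${\rm End}\,B_O$.

Let $\ell,m,m'$ be nonconcurrent lines, and put $O=\ell+m$, $O'=\ell+m'$. Then $|O\cap O'|=4$, and $O\setminus O'$ lies on no line. The partial trace over $O\setminus O'$ of the projection $\frac1{64}\sum_{g\in\Gamma}g$ onto $B_O$ is therefore a nonzero scalar. So contraction with a nonzero linear form on $(\CC^2)^{\otimes(O\cap O')}$ cannot annihilate $B_O$. Thus $B_O\cdot B_{O'}\ne0$, and it equals $B_{m+m'}$ by irreducibility.

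If $m$ and $m'$ meet on $\ell$, choose a line $n$ missing their common point. We obtain first $B_{n+m}$ and $B_{n+m'}$, and then their product $B_{m+m'}$.
\end{proof}

\begin{lemma}\label{extra}
For each line $\ell$ there is an axis of the form
\[
f_\ell=\frac1{16}\sum_{i\notin\ell}e_i+\frac1{32}\sum_{O\cap\ell=\emptyset}t_O,\qquad 0\ne t_O\in B_O .
\]
\end{lemma}

\begin{proof}
Put $A=\Omega\setminus\ell$ and identify it with $\FF_4^2=\FF_2^4$. The octads in $A$ are the $30$ affine hyperplanes of $\FF_2^4$. Changing the representative vectors conjugates $\Gamma$ by an element of $\langle\varpi\rangle^\Omega$. So we may assume that an equation of $\ell$ takes the value $1$ on $A$. Then every $u\in P$ is an affine function on $A$.

\smallskip
{\it Step 1: the idempotent.}
Let $N_A\subset N$ consist of the vectors supported on $A$ for which $n\bmod2$ is an affine function. Write $n=c+2d$ with $c\in\{0,1\}^A$, and put $\varepsilon(\beta,\beta')=(-1)^{c\cdot d'}$. Three affine hyperplanes meet in an even number of points, and two in a multiple of four. Hence $\varepsilon$ is bimultiplicative, with commutator $(-1)^{(\beta,\beta')}$.

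Choose unit vectors $e^\beta$ $(\beta\in N_A)$ with this cocycle. Since characters of a sublattice extend, we can do so compatibly with the standard basis of $V_{A_1}^{\otimes A}$, which has trivial cocycle. As $\varepsilon(\pm\alpha_i,\beta)=1$, the vectors
\[
|a\rangle=e^\beta,\qquad\beta=\tfrac12\sum_{i\in O}(-1)^{a_i}\alpha_i,\quad a\in\FF_2^O,
\]
form the standard tensor basis of $(\CC^2)^{\otimes O}$.

For the $16$ characters $\chi$ of $A$, the vectors $b_\chi=\frac14\sum\chi(i)\alpha_i$ are orthogonal of norm $2$. The $\pm b_\chi\pm b_\psi$ $(\chi\ne\psi)$ are the minimal vectors of a lattice $M\simeq\sqrt2D_{16}$ in $N_A$. They are exactly the vectors $\beta$ above with $a$ in the Hamming code $H_O$ of affine functions on $O$. For such a vector, $d\bmod2$ is supported on the empty set, a plane or a hyperplane. So $\varepsilon$ is trivial on $M$. By (\ref{dlmn}), the vector $f=f_\ell$ with
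\[
t_O=\sum_{a\in H_O}|a\rangle
\]
is a real Virasoro vector of central charge $1$.

For $q\in Q_8$ and $a\in H_O$, let $q^a$ act as $q$ on the support of $a$. Since $H_O$ is doubly even and self-dual, $\CC t_O$ is the common fixed space of the $q^a$. Now $\varpi$ permutes these operators, and $\tilde P$ acts on $(\CC^2)^{\otimes O}$ by their products up to sign. So $\CC t_O$ is a one-dimensional module for $\langle\tilde P,\varpi\rangle$, and $\Gamma=[\tilde P,\varpi]$ fixes $t_O$. Thus $f\in B$.

\smallskip
{\it Step 2: the action of $f$ on the $e_i$.}
If $i\in\ell$, then $f\cdot e_i=0$. Let $i\in A$ and $e=e_i$. Write $f=f_++f_-$ with $f_-=\frac1{32}\sum_{O\ni i}t_O$, and put $g=\sigma_ef=f_+-f_-$. By (\ref{lat}),
\[
t_O\cdot t_O=8\sum_{j\in O}e_j,\qquad t_O\cdot t_{O'}=2t_{O+O'}\quad(|O\cap O'|=4).
\]
Summing over the $15$ hyperplanes through $i$ gives
\[
f_-\cdot f_-=\frac1{1024}\Bigl(64e+56\sum_{j\in A}e_j+28\sum_{O\not\ni i}t_O\Bigr)=\frac1{16}e+\frac78f_+ .
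\]
Since $f_+\cdot f_++f_-\cdot f_-=2f_+$, we obtain $f\cdot g=\frac18(f+g-e)$. Also $f\cdot e=\frac18e+\frac14f_-=\frac18(f+e-g)$. Therefore
\begin{equation}\label{eg}
e-g\in B^f(1/4),\qquad e+g-\tfrac18f\in B^f(0).
\end{equation}

\smallskip
{\it Step 3: the action of $f$ on the $B_{\ell+m}$.}
Fix $p\in\ell$, and let $Z$ be the sum of the $B_{\ell+m}$ over the four other lines $m$ through $p$. An octad in $A$ meets $\ell+m$ in four points only if it is $m+m'$ for another such line $m'$. So $f$ preserves $Z$.

Splitting $m+m'$ into the two sets $m\setminus p$ and $m'\setminus p$, we have
\[
t_{m+m'}=2\sum_{j=1}^4v_j\otimes v_j' .
\]
Here the $v_j$ are the vectors $(|a\rangle+|a+1111\rangle)/\sqrt2$ with $a\in\FF_2^{m\setminus p}$ of even weight, and likewise the $v'_j$. The $v_j$ form a basis of the $Q_8$-invariants in $(\CC^2)^{\otimes(m\setminus p)}$. They are orthonormal both for the Hermitian form and for the contraction. The group $\Gamma$ contains the diagonal action of $Q_8=[Q_8,\varpi]$ on the coordinates in $A$, so
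\[
B_{\ell+m}\subset(\CC^2)^{\otimes(\ell\setminus p)}\otimes\langle v_1,\dots,v_4\rangle .
\]
Hence multiplication by $t_{m+m'}$ is twice a unitary map $B_{\ell+m}\to B_{\ell+m'}$.

Thus $16L_0^f$ acts on $Z$ by a $4\times4$ block matrix with identity blocks on the diagonal and unitary blocks elsewhere. It is positive semidefinite by (F1). So its blocks are $\iota_m^*\iota_{m'}$ for four isometric embeddings $\iota_m$ into a Hilbert space. These embeddings have the same image, because the blocks are unitary. The eigenvalues of the matrix are therefore $0$ and $4$, that is, $Z\subset B^f(0)+B^f(1/4)$.

\smallskip
{\it Step 4.}
By Steps 2 and 3 and Lemma \ref{octads}, the subspace $\CC f+B^f(0)+B^f(1/4)$ generates the same VOA as $B$. Lemma \ref{extend} gives an automorphism $\sigma_f$ of this VOA, and $\sigma_fe=g$ by (\ref{eg}). Hence $f=\sigma_e\sigma_fe$ is an axis.
\end{proof}

\begin{prop}\label{U7}
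The axes of $V$ span $B$ and form the Fischer space $\sU_7$. In particular, ${\rm U}_7(2)$ is $(1,1/4)$-realizable by a VOA of rank $21$.
\end{prop}

\begin{proof}
Let $X$ be the Fischer space of all axes, as in Proposition \ref{axes}. Since $\sum e_i$ is the conformal vector, no axis is orthogonal to all the $e_i$. Any two $e_i$ are collinear with a common $f_\ell$. So $X$ is connected.

The span of $X$ is a $\tilde P'$-stable subalgebra containing the $e_i$ and the $f_\ell$. Decomposing $f_\ell$ into joint eigenvectors of the $e_i$, we see that it contains the $t_O$. Every octad $m+m'$ is disjoint from a third line through $m\cap m'$. By Lemma \ref{octads}, the span is $B$. Hence $\nu\ge861$. The rank formula (\ref{bound}) reads $21=16\nu/(16+k)$, so
\[
\frac k\nu=\frac{16}{21}-\frac{16}\nu>\frac23 .
\]

By Table \ref{gaps}, $X$ is not of Moufang type, so it occurs in Table \ref{groups}. In a space of symplectic type no point is collinear with all three points of a line, whence $k/\nu\le2/3$. The infinite families of the table map onto $\sS_n$ with fibres of size at most $12$. For them $\nu\ge861$ forces $n\ge13$, and then $k/\nu\le(2n-3)/\binom n2<1/3$. The only other entries with $\nu\ge861$ are $\Orth_8^-(3)$ and $\sU_7$. The former has $k/\nu=728/1107<2/3$. Thus $X=\sU_7$.
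\end{proof}

\begin{note}
As a check, $\sU_7$ has $\nu=2709$ and $k=2048$, and its eigenvalue $-16$ has multiplicity $1848$. These numbers give rank $21$ and dimension $861$. The search for extra idempotents is modelled on Griess's treatment of $\Orth_{10}^+(2)$ \cite{Gr}. The spaces $B_O$ are stabilizer codes in the sense of \cite{CRSS}.
\end{note}

\section{Classification of Realizable Groups}

We now compare the restrictions of Section 2 with the constructions of Section 3.

\subsection{The range $\delta>1/7$}

\begin{theorem}\label{main}
Let $G$ be a nontrivial indecomposable centerfree 3-transposition group, with Fischer space $X$ and least eigenvalue $s$.
\begin{enumerate}[\rm(1)]
\item $G$ is $(\gamma,\delta)$-realizable for some $\gamma$ and some $\delta>1/7$ if and only if $-16\le s\le-2$ or $G=3^h{:}2$ with $h\le3$. In that case $G$ is $(4/5,2/5)$-realizable or $(1,1/4)$-realizable.
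\item $G$ is $(\gamma,2/5)$-realizable for some $\gamma$ if and only if either $G=3^h{:}2$ with $h\le3$, or $s\in\{-2,-4,-10\}$ and $X\ne\bu41\sU_3,\sU_5$. One can then take $\gamma=4/5$.
\item Suppose $G\ne3^3{:}2$. Then $G$ is $(\gamma,1/4)$-realizable for some $\gamma$ if and only if $G=3^h{:}2$ with $h\le2$ or $s\in\{-2,-4,-8,-16\}$. One can then take $\gamma=1$.
\item Suppose $G\ne3^2{:}2$. Then $G$ is $(\gamma,1/2)$-realizable for some $\gamma$ if and only if it is of symplectic type and $s\ge-8$.
\item Suppose $G$ is of symplectic type, and let $j\ge0$ be an integer. Then $G$ is $(\gamma,2^{-j})$-realizable for some $\gamma$ if and only if $s\ge-2^{j+2}$. One can then take $\gamma=1$.
\end{enumerate}
\end{theorem}

\begin{proof}
For symplectic type, $-s$ is a power of $2$. So (5) follows from (\ref{bound}) and Proposition \ref{symplectic}.

In the other parts $\kappa<28$. By (\ref{bound}), Theorem \ref{list} and the last column of Table \ref{gaps}, a realizable $X$ is either in Table \ref{groups} or is $\FF_3^h$ with $h\le3$. This is the necessity in (1).

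(2) Here $\kappa=10$, so $s\ge-10$. By (\ref{incl}), every space with $s=-8$ contains $\bu21\sD_4$, and $\sU_5$ contains $\bu41\sU_3$. Table \ref{gaps} excludes both of these subspaces. Each remaining space lies in $\Orth_8^-(3)$ or in $\bu31R$ for some $R\in\Rc\cup\{\sT_3\}$. It is realized by Proposition \ref{O8} or \ref{lattice}.

(3) Here $\kappa=16$. Each $R\in\Rc$ contains $\sD_4$ or $\sT_4$. Together with (\ref{incl}), this shows that every space with $s=-10$ contains $\bu31\sD_4$ or $\bu31\sT_4$. Table \ref{gaps} excludes both. Each space named in (3) is of symplectic type, or lies in some $\bu41R$, or lies in $\sU_7$. It is realized by Proposition \ref{symplectic}, \ref{lattice} or \ref{U7}.

The lists in (2) and (3) together cover the list in (1), which proves the sufficiency there.

(4) Here $\kappa=8$, so $s\ge-8$. Apart from $\FF_3^2$, the candidates not of symplectic type are $\FF_3^3$, $\bu41\sU_3$, and the spaces $\sT_n$ $(n\ge4)$, $\sK_5$, $\sK_6$, $\sU_5$, which contain $\sT_4$. Table \ref{gaps} excludes them all. The converse is a case of (5).
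\end{proof}

\begin{note}
The groups in (4) are those of Matsuo's theorem, which realizes them with $\gamma=1/2$ and excludes $3^2{:}2$ at that central charge. So the hypothesis $\gamma=1/2$ in that theorem matters for this one indecomposable group at most. Part (2) answers the classification problem of \cite[Sect.~5.2]{Ya} for positive-definite VOAs, in the sense of Remark \ref{convention}.
\end{note}

\subsection{Remaining questions}

We do not know whether $3^2{:}2$ is $(\gamma,1/2)$-realizable for some $\gamma\ne1/2$, or whether $3^3{:}2$ is $(\gamma,1/4)$-realizable for some $\gamma$. Both groups are $(4/5,2/5)$-realizable, so parts (1), (2) and (5) of Theorem \ref{main} do not depend on the answers.

At $\delta=1/7$ the groups with $s=-28$ enter, among them ${}^+\Omega_{10}^-(3)$ and the first exotic extensions of \cite{CH}. Since (\ref{dlmn}) has central charge $6/7$ for $E_6$, the pair $(6/7,1/7)$ is the natural next case.

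\end{document}
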